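\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb C}
\newcommand\K{\mathbb K}
\newcommand\Pol{\mathbb A}
\newcommand\PP{\mathbb P^1}
\newcommand\cS{\mathcal S}
\newcommand\cW{\mathcal W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}

\begin{document}

\title[Distinct eigenvalues of trees]
{Superlinear growth of the number of distinct eigenvalues for trees of Stieltjes strings and tree-patterned matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

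\begin{abstract}
We prove that the minimum number $q(T)$ of distinct eigenvalues of a real symmetric matrix whose graph is a tree $T$ is not bounded by any constant multiple of the diameter of $T$. In fact, $q(T)/h\to\infty$ for the complete binary trees of height $h$. The same holds for all trees that keep branching to depth $h$ with bounded degrees, and for the eigenfrequencies of such trees of Stieltjes strings with boundedly many beads on each edge, with or without masses at the junctions. The bound on the degrees cannot be omitted. The proof rests on a result about unit equations: among rational functions whose zeros and poles are, with boundedly many exceptions, simple and contained in a set $\Sigma$, the equation $u_1+\dots+u_k=1$ has solutions of only $o(|\Sigma|)$ different common degrees.
\end{abstract}

\keywords{Tree, Stieltjes string, inverse eigenvalue problem, minimum number of distinct eigenvalues, Nevanlinna function, unit equation, differential algebra}
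\subjclass[2020]{15A29, 05C50, 39A70, 11D61, 12H05}

\maketitle

\section{Introduction}

The eigenfrequencies of a Stieltjes string, i.e.\ of a weightless thread loaded with finitely many beads, are simple and otherwise arbitrary (see \cite{GK}). Once several strings are tied together, multiple eigenvalues become possible, and the main difficulty of the inverse problem is to decide which multiplicities occur. For star graphs, Pivovarchik, Rozhenko and Tretter \cite{PRT} characterized the pairs of Dirichlet and Neumann spectra, multiple eigenvalues included, and related their answer to the inverse eigenvalue problem for tree-patterned matrices. For general trees the most basic question about multiplicities has remained open: how few \emph{distinct} eigenvalues can there be?

Let $q(T)$ be the least number of distinct eigenvalues of a real symmetric matrix whose graph is the tree $T$, and let $d(T)$ be the diameter of $T$. Leal-Duarte and Johnson \cite{LDJ} proved that $q(T)\ge d(T)+1$ and expected equality. Equality holds if $d(T)\le5$ (see \cite{JS}), for linear trees \cite{JW}, and for further families of every diameter \cite{ABH}. For trees of Stieltjes strings, equality with the largest number of beads on a path is asserted in \cite{P}.

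On the other hand, Barioli and Fallat \cite{BF} found a tree with $d(T)=6$ and $q(T)=8$, and Kim and Shader \cite{KS} gave an infinite family with $q(T)\ge\frac98d(T)+\frac12$. To our knowledge, the factor $\frac98$ has not been improved. It is known that $q(T)$ is bounded by some function of $d(T)$ (see \cite{AAC}), but it was not known whether this function can be linear. Strong algebraic constraints on the eigenvalues for particular multiplicity lists were found in \cite{FHL}.

In the present paper we show that no linear bound exists. If $B_h$ is the complete binary tree of height $h$, then
\begin{equation}\label{eq:intro}
 \lim_{h\to\infty}\frac{q(B_h)}{d(B_h)}=\infty .
\end{equation}
More generally, this holds for trees of bounded degree that branch at bounded intervals, and for the corresponding trees of Stieltjes strings. Our proof gives no rate of growth in \eqref{eq:intro}.

The obstruction is Diophantine. If there are few distinct eigenvalues, then the Weyl functions of most branches have nearly all their zeros and poles in the spectrum $\Sigma$. The balance of forces at a junction then becomes a unit equation $u_1+\dots+u_k=1$, and junctions at different depths yield solutions of different degrees. The classical inequalities for unit equations (see \cite{BM}) bound these degrees by a multiple of $|\Sigma|$, which is of no help here. We prove instead that only $o(|\Sigma|)$ different degrees occur.

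One step of the proof builds on the method of hidden derivatives, which Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} introduced for the list decoding of Reed--Solomon codes (see also \cite{J}). From this method we take the interpolation by differential polynomials of bounded weight and the use of the backward Taylor formula. The harmonic sum behind our count of monomials also appears in Demailly's work \cite{De} on the jet differentials of Green and Griffiths. What we add is a version of the interpolation for functions that already satisfy differential equations, and an equidistribution result for families of finite transcendence degree.

The paper is organized as follows. In Section~\ref{sec:trees} we derive the unit equations from the direct spectral problem and deduce the main result, Theorem~\ref{thm:main}, from Theorem~\ref{thm:unit} on unit equations. Section~\ref{sec:unit}, which does not involve trees, contains the proof of Theorem~\ref{thm:unit}. In Section~\ref{sec:matrices} we state the consequences for tree-patterned matrices. The examples in Section~\ref{sec:examples} give upper bounds and show that the restriction on the degrees is needed.

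\section{Trees of Stieltjes strings}\label{sec:trees}

We consider a tree of Stieltjes strings, stretched by unit forces and rooted at an interior vertex. Every edge carries at least one bead, every interior vertex carries a mass $\ge0$, and the pendant vertices are clamped. The beads and the interior vertices are the vertices of a rooted tree $T$. Let $m_v$ be the mass at $v$, and let $l_{vy}$ be the length of the thread from $v$ to a neighbouring point $y$. The amplitudes of small transverse vibrations with frequency $\lambda$ satisfy
\[
 \sum_{y}\frac{U_v-U_y}{l_{vy}}=\lambda^2m_vU_v\qquad(v\in T),
\]
where $U_y=0$ if $y$ is clamped. With $z=\lambda^2$, this is the eigenvalue problem for a pencil of the following kind.

\begin{definition}
A pencil $L(z)=zM-A$ on a rooted tree $T$ is \emph{admissible} if
\begin{enumerate}
\item[1)] $A=(a_{vy})$ is real, symmetric and positive definite, and for $v\ne y$ we have $a_{vy}\ne0$ exactly when $v$ and $y$ are adjacent;
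\item[2)] $M=\operatorname{diag}(m_v)$ with $m_v\ge0$, and no two adjacent vertices both have mass $0$.
\end{enumerate}
A vertex with at least two children is a \emph{junction}. The tree $T$ is \emph{$(k,h)$-branching} if every vertex at distance $\le h$ from the root has at most $k$ children and has a junction among its descendants at distance $<k$. Here a vertex counts as its own descendant.
\end{definition}

\noindent{\bf Notation.} In the following we denote by
\begin{enumerate}
\item $o$ the root, $T_v$ the subtree of descendants of $v$, and $L[J]$ the principal submatrix of $L$ on a set $J$ of vertices;
\item $\Sigma$ the set of distinct eigenvalues, i.e.\ of zeros of $\det L(z)$, and $Q=|\Sigma|$;
\item $F_v=\det L[T_v]/\det L[T_v\setminus\{v\}]$ the Weyl function of $T_v$, by $Z_v$ and $P_v$ its sets of zeros and poles in $\C$, and $n_v=|Z_v|$;
\item $\deg u$ the number of poles of $u\in\C(z)$ on $\PP=\C\cup\{\infty\}$, and $\df u$ the number of those zeros and poles of $u\neq0$ on $\PP$ that are multiple or lie outside $\Sigma$, both counted with multiplicity;
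\item $N(\Sigma,k,s)$ the set of integers $n\ge0$ for which there are $l\le k$ non-zero rational functions with
\begin{equation}\label{eq:N}
 u_1+\dots+u_l=1,\qquad \df u_i\le s,\qquad |\deg u_i-n|\le s\quad(i=1,\dots,l).
\end{equation}
\end{enumerate}
The last two items make sense for any finite set $\Sigma\subset\C$.

\subsection{Direct spectral problem}

In this subsection $L$ is an admissible pencil on $T$. We first recall the standard properties of the functions $F_v$.

\begin{lemma}\label{lem:weyl}
\begin{enumerate}
\item[{\rm i)}] The finite zeros and poles of $F_v$ are simple, and $P_v=\bigcup_cZ_c$, where $c$ runs over the children of $v$.
\item[{\rm ii)}] We have $\deg F_v=n_v$. Moreover, $n_v=|P_v|+1$ if $m_v>0$, and $n_v=|P_v|$ if $m_v=0$.
\item[{\rm iii)}] We have $Z_o\subset\Sigma$, and $Z_c\cap Z_{c'}\subset\Sigma$ for distinct children $c,c'$ of any vertex.
\end{enumerate}
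\end{lemma}

\begin{proof}
Since $A$ is positive definite, $F_v(0)<0$. Taking Schur complements, we obtain
\begin{equation}\label{eq:rec}
 F_v(z)=m_vz-a_{vv}-\sum_c\frac{a_{vc}^2}{F_c(z)}.
\end{equation}
By induction, $F_v$ and $-1/F_v$ are rational Nevanlinna functions. Hence their finite poles are real and simple with negative residues, and no cancellation of poles occurs in \eqref{eq:rec}. This proves i). If $m_v>0$, then $F_v(z)\sim m_vz$ at infinity. If $m_v=0$, then all children have positive mass, and so $F_v(\infty)=-a_{vv}\ne0$. This proves ii).

Finally, $\det L=\prod_vF_v$. Thus the order of $\det L$ at $x\in\C$ equals
\[
 \mathbf 1_{Z_o}(x)+\sum_v\Big(\sum_{c\text{ child of }v}\mathbf 1_{Z_c}(x)-\mathbf 1_{P_v}(x)\Big).
\]
Every bracket is non-negative by i), and iii) follows.
\end{proof}

In particular, $n_v\le Q$, and $n_v$ does not increase as we move away from the root. It decreases strictly within any two steps. The next lemma shows that a slow decrease produces a unit equation.

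\begin{lemma}\label{lem:relation}
For $k\ge2$ and $s\ge0$ there is $s'=s'(k,s)$ with the following property. Let $T$ be $(k,h)$-branching, let $y$ be a vertex at distance $\le h-3k$ from the root, and put $n=n_y$. If $n_w\ge n-s$ for all descendants $w$ of $y$ at distance $\le3k$, then $n\in N(\Sigma,k+1,s')$.
\end{lemma}

\begin{proof}
All $O(1)$ terms in this proof depend on $k$ and $s$ only. Let $p$ be the first junction at or below $y$, and let $v$ be a next junction below $p$. Let $c_1,\dots,c_l$ $(l\le k)$ be the next junctions below $v$, one for each child of $v$. All these vertices and their children lie within distance $3k$ of $y$.

Let $\psi=L(z)^{-1}e_o$. By \eqref{eq:rec}, we have $\psi_o=1/F_o$, and $\psi_c=a_{wc}\psi_w/F_c$ whenever $c$ is a child of $w$. In particular, no entry of $\psi$ vanishes identically.

Let $(w,c)$ be one of the pairs $(p,v),(v,c_1),\dots,(v,c_l)$. Let $b$ be the child of $w$ in the direction of $c$, and let $J$ be the set of the fewer than $k$ vertices strictly between $w$ and $c$. Each vertex of $J$ has one child. Hence, by Lemma~\ref{lem:weyl} i), the product of the functions $1/F$ from $b$ to $c$ telescopes, and
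\begin{equation}\label{eq:ratio}
 \frac{\psi_c}{\psi_w}=\mathrm{const}\cdot\frac{\prod_{x\in P_c}(z-x)}{\prod_{x\in Z_b}(z-x)}.
\end{equation}
The junction $w$ has a second child $b'$. The sets $Z_b$ and $Z_{b'}$ have at least $n-s$ elements each and lie in $P_w$, which has at most $n$ elements. So they share at least $n-2s$ points, and these belong to $\Sigma$ by Lemma~\ref{lem:weyl} iii). The same argument at $c$ shows that $P_c$ contains at least $n-2s$ points of $\Sigma$. Consequently,
\[
 \df(\psi_c/\psi_w)=O(1),\qquad \deg(\psi_c/\psi_w)\le n.
\]

If $J\ne\emptyset$, we solve the equations $(L\psi)_j=0$ $(j\in J)$ for $\psi|_J$. This gives
\begin{equation}\label{eq:elim}
 \psi_b=\alpha\psi_w+\beta\psi_c
\end{equation}
with rational functions $\alpha,\beta$ of degree $O(1)$. Here $\beta\neq0$, because it is a non-zero multiple of a corner entry of the inverse of the tridiagonal matrix $L[J]$. If $J=\emptyset$, then \eqref{eq:elim} holds with $\alpha=0$, $\beta=1$. Since $\psi_b/\psi_w=a_{wb}/F_b$ has degree $n_b\ge n-s$, it follows that $\deg(\psi_c/\psi_w)=n+O(1)$.

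A formula like \eqref{eq:elim}, with $w$ and $c$ interchanged, holds for the parent of $c$. Inserting these formulas for the neighbours of $v$ into $(L\psi)_v=0$, we arrive at
\[
 \rho\,\psi_v=\rho_0\psi_p+\rho_1\psi_{c_1}+\dots+\rho_l\psi_{c_l}
\]
with coefficients of degree $O(1)$ and all $\rho_i\neq0$. The function $\rho$ is the Schur complement at $v$ of a principal submatrix of $L$, so that $\rho(0)<0$. Division by $\rho\psi_v$ yields \eqref{eq:N}.
\end{proof}

\subsection{The number of distinct eigenvalues}

We can now prove the main result, using Theorem~\ref{thm:unit} below. That theorem states that $|N(\Sigma,k,s)|=o(|\Sigma|)$ for fixed $k$ and $s$, uniformly in $\Sigma$.

\begin{theorem}\label{thm:main}
For every $k\ge2$ and $C>0$ there is $h_0$ such that, for $h\ge h_0$, every admissible pencil on a $(k,h)$-branching tree has more than $Ch$ distinct eigenvalues.
\end{theorem}

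\begin{proof}
Suppose that $Q\le Ch$ and $h\ge3k$, and put $m=\lfloor h/(3k)\rfloor\ge h/(6k)$. Let $y_0=o$. For $i<m$ let $y_{i+1}$ be a descendant of $y_i$ at distance $3k$ for which $n_{y_{i+1}}$ is least. Every vertex at distance $\le h$ from the root has a child. Therefore $n_w\ge n_{y_{i+1}}$ for all descendants $w$ of $y_i$ at distance $\le3k$. By Lemma~\ref{lem:weyl},
\[
 Q\ge n_{y_0}>n_{y_1}>\dots>n_{y_m}\ge0 .
\]
Hence $Q\ge m$, and for at least $m/2$ indices $i$ we have
\[
 n_{y_i}-n_{y_{i+1}}\le 2Q/m\le 12kC=:s .
\]
Lemma~\ref{lem:relation} applies to each such $y_i$, and so
\[
 |N(\Sigma,k+1,s')|\ge \frac m2\ge\frac{Q}{12kC}.
\]
By Theorem~\ref{thm:unit}, $Q$ is bounded in terms of $k$ and $C$. Since $h\le6kQ$, so is $h$.
\end{proof}

\begin{corollary}\label{cor:strings}
Let $k\ge2$ and $C>0$, and let $h$ be sufficiently large. Consider a tree of Stieltjes strings in which every interior vertex has between $2$ and $k$ outgoing edges, every edge carries between $1$ and $k-1$ beads, and every pendant vertex is more than $h$ edges away from the root. Then there are more than $Ch$ distinct eigenfrequencies, whatever the masses and lengths are.
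\end{corollary}

\begin{proof}
The tree $T$ of beads and interior vertices is $(k,h)$-branching.
\end{proof}

For instance, take the binary tree of height $h+1$ with one bead on each edge and no masses at the junctions. No path in it contains more than $2h+2$ beads. Thus the equality asserted in \cite{P} cannot hold for all trees if the number of beads on each edge is prescribed.

\section{Degrees of solutions of unit equations}\label{sec:unit}

In this section we prove the following result on the sets defined by \eqref{eq:N}.

\begin{theorem}\label{thm:unit}
For all $k$, $s$ and $\varepsilon>0$ there is $Q_0$ such that $|N(\Sigma,k,s)|\le\varepsilon|\Sigma|$ for every finite set $\Sigma\subset\C$ with $|\Sigma|\ge Q_0$.
\end{theorem}

We argue in a limit. Fix finite sets $\Sigma_\nu\subset\C$ with $Q_\nu=|\Sigma_\nu|\to\infty$, and fix a non-principal ultrafilter on the set of indices $\nu$. Limits, the symbols $o(\cdot)$ and $O(\cdot)$, and the words ``for almost all $\nu$'' refer to this ultrafilter. The index $\nu$ is usually suppressed.

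\medskip
\noindent{\bf Notation.} In the following three subsections we denote by
\begin{enumerate}
\item $\K$ the field of sequences $a=(a_\nu)$ in $\C(z)$ with $\deg a_\nu=O(Q_\nu)$, two sequences being identified if they agree for almost all $\nu$; it is a differential field of characteristic $0$ under $a'=da/dz$;
\item $\Pol\subset\K$ the subring of sequences of polynomials, whose field of fractions is $\K$, and $\sigma=\prod_{x\in\Sigma}(z-x)\in\Pol$;
\item $\hgt a=\lim\deg a/Q$ the \emph{height} of $a\in\K$;
\item $\pi_x(a)=\max(0,-\ord_xa)$ the order of the pole at $x\in\PP$;
\item $\iota_x(u)$ the number $\ord_xu$ if $x\in\Sigma$ and $|\ord_xu|\le1$, and $0$ otherwise.
\end{enumerate}
We have $\pi_x(a^{(j)})\le(j+1)\pi_x(a)$ for all $x$, and $\pi_\infty(a^{(j)})\le\pi_\infty(a)$.

We call a non-zero $u\in\K$ an \emph{almost unit} if
\begin{equation}\label{eq:almost}
 \df u=\sum_{x\in\PP}|\ord_xu-\iota_x(u)|=o(Q).
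\end{equation}
An almost unit $u$ has $Q\hgt u+o(Q)$ simple poles in $\Sigma$, and so $\hgt u\le1$. Its product with a non-zero element of height $0$ is an almost unit of the same height.

A subset of $\K^k$ is \emph{closed} if it is the zero set of a family of differential polynomials over $\K$. By the Ritt--Raudenbush basis theorem (see \cite[Chapter~VII]{Ka}), every descending chain of closed sets terminates. If $\cS\subset\K^k$ is irreducible in this topology, then the differential polynomials vanishing on $\cS$ form a prime differential ideal. We denote the field of fractions of the quotient by $E$, and the coordinate functions by $u_1,\dots,u_k\in E$.

A statement holds at \emph{general} points if it holds on $\cS$ outside a closed set not containing $\cS$. Every $b\in E$ has a value $b(p)\in\K$ at general points $p$, and this value is non-zero at general points if $b\ne0$. Evaluation respects sums, products and derivatives.

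In Subsections~\ref{sub:finite} and \ref{sub:jets}, $\cS$ is an irreducible set of $k$-tuples of almost units. Then, for each $b\in E$, the heights $\hgt b(p)$ at general points are bounded.

\subsection{Families of finite transcendence degree}\label{sub:finite}

We first show that, in a family of finite transcendence degree, all dense subfamilies have essentially the same height.

\begin{proposition}\label{prop:finite}
Suppose that $E$ has finite transcendence degree over $\K$. Let $\cS_1$ and $\cS_2$ be dense subsets of $\cS$ such that $\hgt u_1\ge\tau_1$ on $\cS_1$ and $\hgt u_1\le\tau_2$ on $\cS_2$. Then $\tau_1\le\tau_2$.
\end{proposition}

\begin{proof}
Write $u=u_1$, and put
\[
 \omega=\sigma u'/u,\qquad \chi=\tfrac12\,\omega(\omega-\sigma').
\]
For $p\in\cS$, the function $\chi(p)$ is regular on $\Sigma$, has $o(Q)$ poles in $\C$, and satisfies $\pi_\infty(\chi(p))\le2Q$. Its value at $x\in\Sigma$ is $\sigma'(x)^2$ if $\ord_xu(p)=-1$, and it is $0$ if $\ord_xu(p)\in\{0,1\}$.

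1) For $j,B\ge1$ let $M_B\subset E$ be the $\K$-span of the monomials of degree $\le B$ in $\chi,\chi',\dots,\chi^{(j-1)}$. By assumption, $\chi$ satisfies an algebraic differential equation over $\K$. Choose one of least order $e$, and of least degree among these. Its partial derivative $S$ with respect to $\chi^{(e)}$ is non-zero in $E$, and the ring $\K[\chi,\dots,\chi^{(e)},1/S]$ is closed under differentiation. Differentiation raises the degree in these $e+2$ generators by a bounded amount. Hence $\dim M_B\le(KjB)^{e+2}$ with $K$ independent of $j$ and $B$.

Let $\delta>0$. Since $(1+\delta)^{\delta j}$ grows faster than any power of $j$, we can fix $j$ and $B$ with
\begin{equation}\label{eq:folner}
 B\le\delta j,\qquad \dim M_{B+1}\le(1+\delta)H,\quad\text{where } H=\dim M_B .
\end{equation}
Choose a basis of $M_B$ consisting of monomials. By density, there are sets $X\subset\cS_1$ and $Y\subset\cS_2$ of $H$ general points each, on which the determinants $\Delta_X,\Delta_Y\in\K$ of the values of this basis are non-zero. Counting poles, we see that each determinant has at most $2BHQ+o(Q)$ zeros.

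2) Now we fix $\nu$ and evaluate at the points of the disjoint union $X\sqcup Y$. For almost all $\nu$, the monomials spanning $M_B$ and $M_{B+1}$ then span $\C(z)$-subspaces $M\subset M^+$ of $\C(z)^{X\sqcup Y}$ with $\dim M=H$ and $\dim M^+\le(1+\delta)H$.

Let $x\in\Sigma$ be such that $|\ord_xu(p)|\le1$ for all $p\in X\sqcup Y$. This excludes $o(Q)$ points $x$. Let $X_x\subset X$ and $Y_x\subset Y$ consist of those $p$ for which $u(p)$ has a pole at $x$. We claim that
\begin{equation}\label{eq:local}
 j\,\big(|X_x|-|Y_x|-\delta H\big)\le\ord_x\Delta_X+\ord_x\Delta_Y .
\end{equation}
Let $\mathcal O\subset\C(z)$ be the local ring at $x$, let $R=\mathcal O/(z-x)^j\mathcal O$, and put
\[
 g=1-\frac1{\sigma'(x)^2}\sum_{i=0}^{j-1}\frac{(x-z)^i}{i!}\,\chi^{(i)}\ \in\ \mathcal O^{X\sqcup Y}.
\]
The derivative of the sum is divisible by $(z-x)^{j-1}$, so the sum is congruent to $\chi(x)$ modulo $(z-x)^j$. Thus, in $R$, the function $g$ equals $0$ on $X_x$ and $1$ on $Y\setminus Y_x$. Moreover, $gM\subset M^+$.

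Let $\Lambda$ be the $\mathcal O$-span of the chosen basis. It is contained in $\Lambda^*=M\cap\mathcal O^{X\sqcup Y}$, which is a free module of rank $H$. Therefore the image of the restriction map
\[
 \Phi:\Lambda^*\longrightarrow R^{X_x}\oplus R^{Y\setminus Y_x}
\]
has dimension at most $jH$ over $\C$.

On the other hand, the cokernel of $\Lambda\to\mathcal O^X$ has dimension $\ord_x\Delta_X$. So the projection of $\Phi(\Lambda)$ to the first summand has dimension at least $j|X_x|-\ord_x\Delta_X$. Next, let $\Lambda^0=\{f\in\Lambda:gf\in M\}$. The quotient $\Lambda/\Lambda^0$ embeds into $M^+/M$, and so it is free of rank at most $\delta H$. Hence the image of $\Lambda^0$ in $R^{Y\setminus Y_x}$ has dimension at least
\[
 j(H-|Y_x|)-\ord_x\Delta_Y-j\delta H .
\]
For $f\in\Lambda^0$ we have $gf\in\Lambda^*$ and $\Phi(gf)=(0,f|_{Y\setminus Y_x})$. The two lower bounds therefore add up to at most $jH$, which is \eqref{eq:local}.

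3) We sum \eqref{eq:local} over the points $x$ considered. The sum of the $|X_x|$ is at least $\tau_1HQ-o(Q)$, and that of the $|Y_x|$ is at most $\tau_2HQ+o(Q)$. Dividing by $HQ$ and passing to the limit, we find $j(\tau_1-\tau_2-\delta)\le4B$. By \eqref{eq:folner}, $\tau_1-\tau_2\le5\delta$, and $\delta>0$ was arbitrary.
\end{proof}

\subsection{Families of infinite transcendence degree}\label{sub:jets}

In the remaining case we use the following inequality.

\begin{proposition}\label{prop:jets}
Let $E_0\subset E$ be a finitely generated field extension of $\K$, and let $\eta_1,\dots,\eta_t\in E$, $t\ge1$. Suppose that
\begin{enumerate}
\item[{\rm a)}] the elements $\eta_c^{(j)}$ $(1\le c\le t,\ j\ge0)$ are algebraically independent over $E_0$;
\item[{\rm b)}] $b'\in E_0[\eta_1,\dots,\eta_t]$ for all $b\in E_0$;
\item[{\rm c)}] at general points $p$ we have $\sum_{x\in\C}\pi_x(\eta_c(p))=o(Q)$ for all $c$.
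\end{enumerate}
For each $c$ let $\cW_c$ be a finite set of elements $w=\lambda_w\eta_c+\mu_w$ with $\lambda_w,\mu_w\in E_0$ and $\lambda_w\ne0$. Then, for every $\varepsilon>0$, general points $p$ have the following property. If elements $w(c,x)\in\cW_c$ are chosen for all $\nu$, $c$ and $x\in\PP$ in such a way that
\begin{equation}\label{eq:regular}
 \sum_{c,x}\pi_x\big(w(c,x)(p)\big)=o(Q),
\end{equation}
then, for almost all $\nu$,
\begin{equation}\label{eq:jets}
 \sum_{c,x}\ord_x\lambda_{w(c,x)}(p)\ge-\varepsilon Q .
\end{equation}
\end{proposition}

\begin{proof}
We construct a non-zero $P\in E$ which, for every choice of $w_c\in\cW_c$, is close to a form of degree $B$ in the derivatives of each $w_c$, divided by $\prod_c\lambda_{w_c}^B$. Then we count the zeros and poles of $P(p)$.

1) \emph{Weight and size.} There is a finite set $G$ which generates $E_0$ over $\K$, contains all $\lambda_w^{\pm1}$ and $\mu_w$, and satisfies $b'\in\Pol[G,\eta_1,\dots,\eta_t]$ for $b\in G$. Indeed, take any finite generating set containing these elements, write the coefficients in b) over a common denominator, and adjoin its inverse.

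Put $\Gamma=G\cup\{\eta_1,\dots,\eta_t\}$ and $E_1=\K(\Gamma)$. By a \emph{monomial} we mean a product
\[
 Y=\prod_{c}\prod_{j\ge1}\big(\eta_c^{(j)}\big)^{y_{cj}},\qquad \wt Y=\sum_{c,j}jy_{cj},\qquad \deg_cY=\sum_jy_{cj}.
\]
By a), the monomials are linearly independent over $E_1$. The weight of a linear combination is the largest weight occurring in it.

Let $\mathcal F_m$ be the additive group generated by the products $a\gamma_1\cdots\gamma_l$ with $a\in\Pol$, $\gamma_i\in\Gamma$ and $\hgt a+l\le m$. Choose $K\ge1$ such that $b'\in\mathcal F_K$ for all $b\in G$. We say that $\sum f_YY$ has \emph{size} $\le m$ if $f_Y\in\mathcal F_{m-K\wt Y}$ for all $Y$. Bounds for the size add under multiplication, and differentiation raises them by at most $K$.

Let $s_1,\dots,s_r\in\Gamma$ be a transcendence basis of $E_1$ over $\K$, and let $\theta_1=1,\theta_2,\dots$ be a basis of $E_1$ over $\K(s_1,\dots,s_r)$. There is a non-zero $D\in\Pol[s_1,\dots,s_r]$ such that multiplication by each $D\gamma$ $(\gamma\in\Gamma)$ has a matrix over $\Pol[s_1,\dots,s_r]$ in this basis. Hence there is a constant $K_1$ such that, for all integers $m\ge1$,
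\begin{equation}\label{eq:coords}
 D^m\mathcal F_m\subset\Big\{\sum_{i}\sum_{|\beta|\le K_1m}a_{i\beta}\,\theta_is^\beta:\ a_{i\beta}\in\Pol,\ \hgt a_{i\beta}\le K_1m\Big\}.
\end{equation}

2) \emph{Counting monomials.} Fix $\delta\in(0,\frac14)$. For integers $d$ and $W$, let $\mathcal Y$ be the set of monomials of weight $\le W$ that involve only derivatives of order $\le d$. Put
\[
 \alpha(Y)=W-\wt Y,\qquad h_d=1+\frac12+\dots+\frac1d,\qquad B=\frac{Wh_d}{td+1}.
\]
Let $d$ be fixed and $W\to\infty$. For a uniformly chosen $Y\in\mathcal Y$, the vector with the entries $\alpha(Y)/W$ and $jy_{cj}/W$ converges in distribution to the uniform distribution on the standard simplex with $td+1$ vertices. There each coordinate has mean $1/(td+1)$ and $i$-th moment at most $i!/(td+1)^i$, and distinct coordinates are negatively correlated.

Thus, in the limit, $\deg_cY/B$ has mean $1$ and variance at most $4/h_d^2$, while $(\alpha(Y)/B)^{r+1}$ has mean at most $(r+1)!/h_d^{r+1}$. Now $h_d\to\infty$ as $d\to\infty$. So, given $\zeta>0$, Chebyshev's inequality allows us to fix first $d$ and then $W$ such that $\delta B\ge1$, the set
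\[
 \mathcal C=\{Y\in\mathcal Y:\ |\deg_cY-B|\le\delta B\ \text{ for all }c\}
\]
has at least $|\mathcal Y|/2$ elements, and
\begin{equation}\label{eq:moment}
 \sum_{Y\in\mathcal Y}\alpha(Y)^{r+1}\le\zeta\,|\mathcal Y|\,B^{r+1}.
\end{equation}

3) \emph{The auxiliary function.} For $w\in\cW_c$ and $1\le j\le d$ write
\begin{equation}\label{eq:split}
 \eta_c^{(j)}=M_{wj}+R_{wj},\qquad M_{wj}=w^{(j)}/\lambda_w .
\end{equation}
By b), $b^{(i)}$ has weight at most $i-1$ for $b\in E_0$ and $i\ge1$. Hence Leibniz' rule shows that $M_{wj}$ has weight $j$ and $R_{wj}$ has weight at most $j-1$. Both have size $\le Kj+3$. We look for
\[
 P=\sum_{Y\in\mathcal C}\ \sum_{|\beta|\le\delta B}a_{Y\beta}\,s^\beta Y,
\]
where the $a_{Y\beta}\in\Pol$ are polynomials of degree at most $\delta BQ$. For each $\nu$ there are at least $|\mathcal Y|(\delta B)^{r+1}Q/(2\,r!)$ complex unknowns.

For $\mathbf w=(w_1,\dots,w_t)\in\cW_1\times\dots\times\cW_t$, substitute \eqref{eq:split} with $w=w_c$ into every factor $\eta_c^{(j)}$ of every $Y$, and multiply out. Let $P_{\mathbf w}$ be the sum of the terms with more than $\delta B$ factors $R$. We require that
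\begin{equation}\label{eq:vanish}
 P_{\mathbf w}=0\quad\text{for all }\mathbf w .
\end{equation}
The element $P_{\mathbf w}$ is a combination of monomials $Y\in\mathcal Y$ with $\alpha(Y)\ge\delta B$. Apart from the factor $a_{Y\beta}$, each of its terms has size $\le KW+7tB$, because a monomial in $\mathcal C$ has at most $2tB$ factors. So the coefficient of a monomial with $\alpha(Y)=\alpha\ge\delta B$ in $P_{\mathbf w}$ is a linear form in the unknowns with coefficients in $\mathcal F_m$, where
\[
 m=\lceil K\alpha+7tB\rceil\le K_2\alpha .
\]
By \eqref{eq:coords}, this coefficient vanishes if at most $K_3\alpha^r$ polynomials of degree at most $K_3\alpha Q$ vanish, each depending linearly on the unknowns. Here $K_2$, $K_3$, and $K_4$ below, may depend on $\delta$, but not on $\zeta$, $d$ or $W$. By \eqref{eq:moment}, the conditions \eqref{eq:vanish} thus follow from at most $K_4\zeta|\mathcal Y|B^{r+1}Q$ homogeneous linear equations over $\C$.

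If $\zeta$ is small enough, there is a non-trivial solution for almost all $\nu$. The elements $s^\beta Y$ are linearly independent over $\K$, and so we obtain $P\ne0$ satisfying \eqref{eq:vanish}.

4) \emph{Zeros and poles.} Let $p$ be a general point, so that $P(p)\ne0$. From now on all functions are evaluated at $p$. For $x\in\PP$ we apply \eqref{eq:vanish} with $w_c=w(c,x)$, and in the remaining terms we replace each $R_{wj}$ by $\eta_c^{(j)}-M_{wj}$. Then $P$ becomes a sum of terms, each of which is the product of
\begin{itemize}
\item a factor $\pm a_{Y\beta}s^\beta$,
\item at most $\delta B$ factors $\eta_c^{(j)}$, and,
\item for each $c$, a number $m_c$ of factors $M_{w(c,x)j}$, where $|m_c-B|\le2\delta B$.
\end{itemize}
Since $\ord_xM_{wj}\ge-\ord_x\lambda_w-(d+1)\pi_x(w)$, it follows that
\begin{align*}
 \ord_xP\ge{}&-B\sum_c\ord_x\lambda_{w(c,x)}-2B(d+1)\sum_c\pi_x(w(c,x))-\max_{Y,\beta}\pi_x(a_{Y\beta})\\
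 &-\delta B\Big(2\sum_c\sum_{w\in\cW_c}|\ord_x\lambda_w|+\sum_{i}\pi_x(s_i)+\max_{c,\,j\le d}\pi_x(\eta_c^{(j)})\Big).
\end{align*}
We sum over $x\in\PP$. The left-hand side gives $0$. The second term on the right gives $o(Q)$ by \eqref{eq:regular}, and the third is at most $\delta BQ$ in modulus. By c),
\[
 \sum_x\max_{c,\,j\le d}\pi_x(\eta_c^{(j)})\le\sum_c\deg\eta_c+o(Q).
\]
So the sum of the brackets is at most $K_5Q+o(Q)$, where $K_5$ depends only on bounds for the heights of the $\lambda_w$, $s_i$ and $\eta_c$. In particular, $K_5$ is independent of $\delta$, $d$, $W$ and $p$. Altogether,
\[
 \sum_{c,x}\ord_x\lambda_{w(c,x)}\ge-(K_5+1)\,\delta Q-o(Q),
\]
and \eqref{eq:jets} follows if $\delta$ was chosen small enough.
\end{proof}

We apply this inequality to the unit equation.

\begin{corollary}\label{cor:symbol}
Suppose that $u_1+\dots+u_k=1$ on $\cS$ and that $E$ has infinite transcendence degree over $\K$. Then, after renumbering the coordinates, there are $\varphi_1,\dots,\varphi_k\in E$ and an index $t$ such that
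\[
 \varphi_1u_1+\dots+\varphi_ku_k=0,\qquad\varphi_t=1,
\]
and such that, for every $\varepsilon>0$, we have $\hgt\varphi_i(p)\le\varepsilon$ $(i=1,\dots,k)$ at general points.
\end{corollary}

\begin{proof}
Let $E^{[l]}$ be the field generated over $\K$ by the $u_i^{(j)}$ with $j\le l$. Choose $e\ge1$ such that the transcendence degree $t$ of $E^{[e]}$ over $E^{[e-1]}$ is least. Renumber so that $u_1^{(e)},\dots,u_t^{(e)}$ is a transcendence basis of this extension. Differentiating the minimal equation of $u_i^{(e)}$ over $E^{[e-1]}(u_1^{(e)},\dots,u_t^{(e)})$, we obtain
\begin{equation}\label{eq:symbol}
 u_i^{(e+1)}-\sum_{c=1}^t\kappa_{ic}u_c^{(e+1)}\in E^{[e]}\quad\text{with }\kappa_{ic}\in E^{[e]}\qquad(i=1,\dots,k).
\end{equation}
Hence $E^{[l]}=E^{[l-1]}(u_1^{(l)},\dots,u_t^{(l)})$ for all $l>e$. Since $E$ has infinite transcendence degree, $t\ge1$. By the minimality of $t$, the elements $u_c^{(l)}$ $(c\le t,\ l>e)$ are algebraically independent over $E^{[e]}$. Put $\kappa_i=\kappa_{it}$. Then $\kappa_t=1$, and $\sum_iu_i^{(e+1)}=0$ implies that $\sum_i\kappa_i=0$. So the elements
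\[
 \varphi_i=\kappa_iu_t/u_i
\]
satisfy $\sum_i\varphi_iu_i=0$ and $\varphi_t=1$.

To bound their heights, we use Proposition~\ref{prop:jets} with
\[
 E_0=E^{[e]}\big(u_1^{(e+1)},\dots,u_{t-1}^{(e+1)}\big),\quad
 \eta_c=(\sigma u_c)^{(e+2)}\ \ (c<t),\quad \eta_t=(\sigma u_t)^{(e+1)}.
\]
Conditions a) and b) follow from the algebraic independence just shown and from \eqref{eq:symbol}. Condition c) follows from \eqref{eq:almost}. With $a\in\{-1,0,1\}$, let
\begin{align*}
 &\cW_c\text{ consist of the }w=(\sigma^au_c)^{(e+2)}, &&\text{for which }\lambda_w=\sigma^{a-1}\quad(c<t),\\
 &\cW_t\text{ consist of the }w=(\sigma^au_i)^{(e+1)}\text{ with }\kappa_i\ne0, &&\text{for which }\lambda_w=\sigma^{a-1}\kappa_i .
\end{align*}

Evaluate at a general point, and let $x\in\PP$. For $c<t$ we define $w(c,x)$ by $a=-\iota_x(u_c)$. To define $w(t,x)$, we choose $i$ with $\kappa_i\neq0$ such that $\ord_x\varphi_i$ is least, and take $a=-\iota_x(u_i)$. In each case the function $\sigma^au_i$ that is differentiated has order $\ord_xu_i-\iota_x(u_i)$ at $x$. So \eqref{eq:regular} holds by \eqref{eq:almost}.

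Up to errors whose moduli have sum $o(Q)$, the order of $\lambda_{w(c,x)}$ at $x$ is
\[
 -\ord_x(\sigma u_c)\quad\text{for }c<t,\qquad\quad \min_i\ord_x\varphi_i-\ord_x(\sigma u_t)\quad\text{for }c=t .
\]
The orders of a rational function sum to $0$. Therefore \eqref{eq:jets} yields
\[
 \sum_x\min_i\ord_x\varphi_i\ge-\varepsilon Q-o(Q).
\]
Since $\varphi_t=1$, the left-hand side is at most $-\deg\varphi_i$ for every $i$ with $\varphi_i\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:unit}}

The two cases combine as follows. Here finite sets count as countable.

\begin{proposition}\label{prop:countable}
For $k\ge1$ let $\Theta_k$ be the set of $\tau>0$ such that $1$ is a sum of at most $k$ almost units of height $\tau$. Then $\Theta_k$ is countable.
\end{proposition}

\begin{proof}
We have $\Theta_1=\emptyset$. Suppose that $\Theta_{k-1}$ is countable and $\Theta_k$ is not. Let $\cS_0\subset\K^k$ be the set of solutions of $u_1+\dots+u_k=1$ in almost units of a common height $\tau\in\Theta_k\setminus\Theta_{k-1}$.

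By the descending chain condition, there is a minimal closed set $V$ such that $\tau$ takes uncountably many values on $\cS=\cS_0\cap V$. A closed set not containing $\cS$ meets $V$ in a proper closed subset. Hence $\tau$ takes only countably many values on its intersection with $\cS$. It follows that $\cS$ is irreducible, and that every subset of $\cS$ on which $\tau$ takes uncountably many values is dense.

An uncountable set of real numbers has at least two condensation points. So there are $\tau_1>\tau_2$ such that both $\{\tau\ge\tau_1\}$ and $\{\tau\le\tau_2\}$ are dense in $\cS$. By Proposition~\ref{prop:finite}, $E$ has infinite transcendence degree over $\K$.

We apply Corollary~\ref{cor:symbol} with $\varepsilon=1,\frac12,\frac13,\dots$. The countably many exceptional sets together account for only countably many values of $\tau$. Thus there is $p\in\cS$ at which all $\varphi_i$ have height $0$. At this point
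\[
 1=\sum_{i\ne t}(1-\varphi_i)\,u_i .
\]
Every non-zero term on the right is an almost unit of height $\tau(p)$. Hence $\tau(p)\in\Theta_{k-1}$, which contradicts the definition of $\cS_0$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:unit}}]
Otherwise there are sets $\Sigma_\nu$ with $Q_\nu\to\infty$ for which $N_\nu=N(\Sigma_\nu,k,s)$ has more than $\varepsilon Q_\nu$ elements. Note that $N_\nu\subset[0,Q_\nu+2s]$. Along the ultrafilter, the measures $Q_\nu^{-1}\sum_{n\in N_\nu}\delta_{n/Q_\nu}$ converge weakly to a measure on $[0,1]$ of mass at least $\varepsilon$. This measure is dominated by Lebesgue measure, so its support is uncountable.

Let $\tau>0$ belong to the support, and let $n_\nu\in N_\nu$ be nearest to $\tau Q_\nu$. Then $n_\nu/Q_\nu\to\tau$. The corresponding equations \eqref{eq:N} have the same number of terms for almost all $\nu$, and they represent $1$ as a sum of at most $k$ almost units of height $\tau$. So $\Theta_k$ is uncountable, contrary to Proposition~\ref{prop:countable}.
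\end{proof}

\section{Consequences for tree-patterned matrices}\label{sec:matrices}

Adding a multiple of the identity to a symmetric matrix changes neither its graph nor its number of distinct eigenvalues. So every real symmetric matrix with graph $T$ gives an admissible pencil with $M=I$, and Theorem~\ref{thm:main} takes the following form.

\begin{theorem}\label{thm:matrices}
For every $k\ge2$ there is a function $\omega_k$ with $\omega_k(h)\to\infty$ as $h\to\infty$ such that
\[
 q(T)\ge\omega_k(h)\,h
\]
for all $(k,h)$-branching trees $T$. In particular, $q(T)/d(T)\to\infty$ for the complete $k$-ary trees as the height tends to infinity.
\end{theorem}

No condition is imposed on the part of $T$ that lies beyond the first $h+k$ levels. The tree $B_h$ is $(2,h-1)$-branching and has diameter $2h$. Attaching one more vertex to a leaf gives a $(2,h-1)$-branching tree of diameter $2h+1$. Thus we obtain the following.

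\begin{corollary}
Let $f(d)$ be the maximum of $q(T)$ over all trees of diameter $d$. Then $f(d)/d\to\infty$. This remains true if only trees of maximum degree $3$ are admitted.
\end{corollary}

\begin{remark}
The bounds in \cite{BF} and \cite{KS} come from multiplicity lists that are close to extremal. Theorem~\ref{thm:matrices} applies to all multiplicity lists at once, and it shows that every spectrum of a tall binary tree must have many distinct elements, however these are placed. The price is that the descending chain condition and the ultrafilter leave $\omega_k$ unspecified.
\end{remark}

\section{Examples}\label{sec:examples}

We conclude with two upper bounds. The first one is well known.

\begin{example}
Every eigenvalue of the adjacency matrix of the complete $k$-ary tree $T$ of height $h$ has the form $2\sqrt k\cos\frac{\pi i}{j+1}$ with $1\le i\le j\le h+1$. Hence $q(T)\le(h+1)(h+2)/2$. For fixed $k$, the growth of $q(T)$ is therefore superlinear and at most quadratic. We do not know its exact order.
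\end{example}

The second example shows that Theorem~\ref{thm:matrices} fails if $k$ may grow with $h$.

\begin{example}
Let all leaves of $T$ be at distance $h\ge1$ from the root, and let every other vertex have at least $3h$ children. Then $q(T)\le6h$.
\end{example}

\noindent{\bf Construction.}
Let $R$ be large. For a list $t=(t_1>\dots>t_m)$ of $m\ge0$ elements of $\{R,R^2,\dots,R^{3h-2}\}$, put $t_{m+1}=0$ and
\[
 G_t(z)=z^{(-1)^{m+1}}\,\frac{\prod_{i\le m,\ i\text{ even}}(z^2-t_i^2)}{\prod_{i\le m,\ i\text{ odd}}(z^2-t_i^2)} .
\]
The zeros and poles of $G_t$ interlace, its residues are positive, and $G_t(z)\sim1/z$ at infinity. We claim that, for $m\ge1$, the function $z-1/G_t$ is a combination with positive coefficients of at most $m$ functions $G_{\tilde t}$, where each list $\tilde t$ has at least $m-3$ entries.

Let $t'=(t_2,\dots,t_m)$, so that $1/G_t=(z^2-t_1^2)G_{t'}$. The non-negative poles of $G_{t'}$ are the $t_l$ with $l$ even and $2\le l\le m+1$. Consider an odd rational function that vanishes at infinity and has at most simple poles, all among those of $G_{t'}$. It is determined by the vector of the ratios of its residues to those of $G_{t'}$ at these points $t_l$. For $(z-1/G_t)/t_1^2$ this vector is $(1-t_l^2/t_1^2)_l$, which tends to $\mathbf 1=(1,\dots,1)$ as $R\to\infty$.

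For $2\le i\le m$ let $t^{(i)}$ arise from $t'$ by deleting $t_i$ and, if $i<m$, also $t_{i+1}$. Then
\[
 \frac{G_{t^{(i)}}}{G_{t'}}=\Big(\frac{z^2-t_i^2}{z^2-t_{i+1}^2}\Big)^{(-1)^i}.
\]
For even $i<m$, the vectors belonging to $(t_{i+1}/t_i)^2G_{t^{(i)}}$ and to $G_{t^{(i+1)}}$ tend to the indicator vectors of $\{l>i\}$ and $\{l\le i\}$, respectively. Together with the vector $\mathbf 1$ of $G_{t'}$, these at most $m$ limit vectors span the whole space, and $\mathbf 1$ is a combination of all of them with positive coefficients. This property is stable under small perturbations, and the claim follows for large $R$.

Now we assign to the root the list with $3h-2$ entries and proceed downwards. All vertices except the leaves receive the diagonal entry $0$. Suppose that $v$ has the list $t$ and depth less than $h-1$. We distribute the terms given by the claim among the children $c$ of $v$, splitting terms if necessary, and take the coefficients as the numbers $a_{vc}^2$. A vertex of depth $j\le h-1$ thus receives a list with at least $3(h-j)-2\ge1$ entries. At depth $h-1$ we distribute instead the $m$ partial fractions of $z-1/G_t$ among the leaves, taking their poles as diagonal entries.

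By \eqref{eq:rec} with $M=I$, we then have $F_v=1/G_t$ at every vertex with list $t$. Since $\det(zI-A)=\prod_vF_v$, all eigenvalues lie in $\{0,\pm R,\dots,\pm R^{3h-2}\}$, a set with $6h-3$ elements. \hfill$\Box$

\end{document}
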